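\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\title[Dissipative homoclinic tangles]{On the dynamics of dissipative
homoclinic tangles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Oksasoglu computed the return map around a periodically forced
homoclinic loop of a non-resonant, dissipative planar saddle. They deduced
that, as the forcing amplitude $\mu$ tends to zero, three situations recur
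infinitely often: (a) the whole tangle is one horseshoe with countably many
symbols, (b) it contains a periodic sink, and (c) it contains a generically
unfolding quadratic homoclinic tangency. We give a short proof of these
results. The return map comes from one differentiation in $\mu$. After a
rescaling it is a perturbation of a convex function of one variable. Then
(a) and (b) follow from the contraction principle, and (c) from the implicit
function theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider a planar differential equation with a homoclinic loop to a
non-resonant, dissipative saddle, and add a periodic force of amplitude
$\mu$ under which the two invariant manifolds of the saddle cross. The
solutions that remain near the loop for all time form a homoclinic tangle.
The purpose of this paper is to give a simpler proof of the description of
this tangle found by Wang and Oksasoglu \cite{WOk1}.

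\smallskip

\noindent {\bf A. Description of results.} \ We show in Proposition
\ref{return} that the return map to an annulus transversal to the loop is
$$
\theta_1=\theta+\ba-\frac{\omega}{\beta}\ln\bF,\qquad
z_1=\bb\,(1+O(\mu))\,\bF^{\alpha/\beta},
$$
where $\bF=M(\theta)+kz+O(\mu)$. Here $-\alpha,\beta$ are the eigenvalues
of the saddle, $\omega$ is the forcing frequency and $M$ is the Melnikov
function. As $\mu\to0$ we have $\ba\to\infty$ and $\bb\to0$. This contains
Proposition 3.3 of \cite{WOk1}, the central formula of that paper.

We then prove Theorems 1--4 of \cite{WOk1}, keeping their numbers. For
sinusoidal forcing there is a sequence of intervals of $\mu$, tending to
zero, on which the tangle is conjugate to the full shift on a countable
alphabet (Theorem \ref{th1}). Each gap between two consecutive intervals
contains an open set of parameters with a sink (Theorem \ref{th2}) and a
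parameter with a generically unfolding quadratic homoclinic tangency
(Theorem \ref{th3}). The same holds for general forcing functions at high
frequency (Theorem \ref{th4}). Our hypotheses are somewhat weaker than the
original ones: $\alpha/\beta$ is irrational rather than Diophantine, and
$\omega\ge\beta$ can replace $\omega>100\beta$.

\smallskip

\noindent {\bf B. Method of study.} \ At each stage we arrange for the
object of interest to be smooth up to and including $\mu=0$. Compactness
then supplies the estimates. This is done three times.

First, the position of a solution after a fixed time is a smooth function
of $\mu$, and the return map is determined, up to $O(\mu)$, by its first
derivative. We need neither a normal form along the loop, nor a second
section, nor conversions between two systems of coordinates.

Second, the equation for $\theta_1$ can be written as
$e^{-\theta/d}\,\bF=e^{(\ba-\theta_1)/d}$ with $d=\omega/\beta$. The left
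side has no singularity at $\bF=0$. All the infinitely many inverse
branches of the map are therefore obtained from two smooth functions on a
compact rectangle.

Third, the local invariant manifolds of a saddle fixed point stay smooth in
the parameters when the return map collapses to a one-dimensional map. So
the tangency has to be examined only for that map, where it is explicit.
This replaces both appendices of \cite{WOk1}, including the analysis of
most contracted directions.

Apart from textbook analysis, the proofs of Proposition \ref{return} and
Theorems \ref{th1}--\ref{th4} use one outside result, the linearization of
a non-resonant saddle, which is also the starting point of \cite{WOk1}.
Section \ref{s2} sets up the equations and Section \ref{s3} derives the
return map. Section \ref{s4} treats sinusoidal forcing and Section
\ref{s5} general forcing.

\smallskip

\noindent {\bf C. Remarks on history.} \ Smale \cite{Sm} found a horseshoe
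inside every transversal tangle, and Melnikov \cite{M} gave the integral
that detects such tangles. Return maps in the extended phase space go back
to Afraimovich and Shilnikov \cite{AS}. They were computed for forced loops
by Wang and Ott \cite{WO} when the invariant manifolds are disjoint, and in
\cite{WOk1} when they cross. The same derivation is applied to a Duffing
equation in \cite{W}. The later article \cite{WOk2} also describes the
entire tangle for certain parameters with a sink; we do not treat that
refinement.

The limiting one-dimensional map, its convexity, and the observation that
the position of its fold governs the dynamics are all due to \cite{WOk1}.
The tools used here are classical. Coding orbits by a contraction on a
space of sequences, with the map in cross form, is Shilnikov's method
\cite{Sh}. The proof of Lemma \ref{manifolds} is Irwin's proof of the
stable manifold theorem \cite{I}. Producing a tangency from a critical
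orbit that lands on a repelling fixed point is familiar for maps near the
quadratic family \cite[Chapter 6]{PT}. Our contribution is to put the
problem in a form to which these tools apply directly.

\section{Equations and Linear Coordinates}\label{s2}

\subsection{Equations of study}
Let $\bx=(x,y)$ and $\Gamma={\rm diag}(-\alpha,\beta)$. Let $F,G$ be
real-analytic vector fields on a planar domain with $F(0)=G(0)=0$,
$DF(0)=\Gamma$ and $DG(0)=0$. Suppose that $\bx'=F(\bx)$ has a homoclinic
solution $\ell(t)$ that leaves the origin tangent to the positive $y$-axis
and returns tangent to the positive $x$-axis. Throughout we assume

\smallskip
{\bf (H1)} \ {\it $0<\beta<\alpha$, and $\alpha/\beta$ is irrational.}
\smallskip

\noindent For a real-analytic function $\cQ$ on
$S^1={\mathbb R}/2\pi{\mathbb Z}$, the forced equation is
\begin{equation}\label{ode}
\bx'=F(\bx)+\mu\,(\rho+\cQ(\theta))\,G(\bx),\qquad \theta'=\omega .
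\end{equation}
The numbers $\rho$ and $\omega>0$ are fixed, and so is an arbitrary integer
$r\ge3$. We put
$$
\gamma=\alpha/\beta>1,\qquad d=\omega/\beta .
$$

\subsection{Linearization}
We use Sternberg's theorem \cite{St} with a parameter \cite{IY}, in the
following form. {\it Let $\Pi_\mu$ be a $C^\infty$ family of local
diffeomorphisms of the plane fixing $0$. Suppose that $D\Pi_0(0)$ is
hyperbolic and that its eigenvalues satisfy $m_i\ne m_1^{j_1}m_2^{j_2}$ for
all integers $j_1,j_2\ge0$ with $j_1+j_2\ge2$. Then for each finite $n$
there are local diffeomorphisms $S_\mu$, jointly $C^n$ in $(\bx,\mu)$ near
$(0,0)$, with $S_\mu(0)=0$, $DS_\mu(0)={\rm Id}$ and
$S_\mu\circ\Pi_\mu=D\Pi_\mu(0)\,S_\mu$.}

\begin{prop}\label{linear}
There is a $C^{r+2}$ change of variables $\bx=h(X,Y,\theta,\mu)$, defined
for $\theta\in S^1$ and $(X,Y,\mu)$ near zero, that turns \eqref{ode} into
$$
X'=-\alpha X,\qquad Y'=\beta Y,\qquad \theta'=\omega .
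$$
Each $h(\cdot,\cdot,\theta,\mu)$ fixes the origin with derivative
${\rm Id}$, and $h_0=h(\cdot,\cdot,\theta,0)$ does not depend on $\theta$.
\end{prop}

\begin{proof}
Let $\varphi^t_\mu$ be the time-$t$ solution map starting at $\theta=0$. By
(H1), the theorem above applies to $\Pi_\mu=\varphi_\mu^{2\pi/\omega}$,
whose linear part is $e^{2\pi\Gamma/\omega}$. The formula
$$
H_{\omega t,\mu}=e^{t\Gamma}\circ S_\mu\circ(\varphi_\mu^t)^{-1}
$$
defines maps $H_{\theta,\mu}$ that are $2\pi$-periodic in $\theta$, are
tangent to the identity at $0$, and send solutions of \eqref{ode} to
solutions of the linear equation. For $\mu=0$ the last property reads
$\omega\,\partial_\theta H+D_\bx H\cdot F=\Gamma H$. Hence the average
$\bar H$ of $H_{\theta,0}$ over $\theta$ satisfies
$D\bar H\cdot F=\Gamma\bar H$, so it too linearizes the unforced equation.
Take for $h$ the inverse of
$\bar H\circ H_{\theta,0}^{-1}\circ H_{\theta,\mu}$.
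\end{proof}

Any $h$ with these properties may be used below, in particular the analytic
one of \cite{WOk1}. Fix a small $\eps>0$ such that the square
$|X|,|Y|\le2\eps$ lies in its domain. Define $L^\pm$ by
\begin{equation}\label{tails}
\begin{aligned}
\ell(t)&=h_0(\eps e^{-\alpha(t-L^+)},0) &&(t\ge L^+),\\
\ell(t)&=h_0(0,\eps e^{\beta(t+L^-)}) &&(t\le -L^-).
\end{aligned}
\end{equation}

\subsection{The Melnikov function}
Let $\be(t)$ be the unit normal obtained by turning $\ell'(t)$ clockwise
through a right angle, and put
$$
E=\langle\be,DF(\ell)\be\rangle,\qquad
W(t)=e^{-\int_0^tE(s)\,ds},\qquad R=W\,\langle\be,G(\ell)\rangle .
$$
By \eqref{tails}, up to errors $O(|\ell(t)|)$ we have $\be=(0,1)$,
$E=\beta$ for $t\ge L^+$, and $\be=(1,0)$, $E=-\alpha$ for $t\le-L^-$. The
integral of $|\ell|$ over these half-lines is $O(\eps)$. So the following
limits exist and are positive:
\begin{equation}\label{Pk}
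\begin{aligned}
P^{-1}&:=\lim_{t\to+\infty}W(t)e^{\beta(t-L^+)}=(1+O(\eps))\,W(L^+),\\
k&:=\lim_{t\to-\infty}W(t)e^{-\alpha(t+L^-)}=(1+O(\eps))\,W(-L^-).
\end{aligned}
\end{equation}
In particular $W$ and $R$ decay exponentially in both directions. The
Melnikov function is
\begin{equation}\label{melnikov}
M(\theta)=\int_{-\infty}^{\infty}R(t)\,(\rho+\cQ(\theta+\omega t))\,dt .
\end{equation}
We also write $\hat R(\omega)=\int_{-\infty}^\infty R(t)e^{i\omega t}dt$
and $A=\hat R(0)$.

\section{Derivation of the Return Map}\label{s3}

For small $\mu>0$ let $\Sigma=\{Y=\eps,\ |X|\le\mu\}$, an annulus
transversal to the flow. We give the coordinates
$(\theta,z)\in S^1\times[-1,1]$ to the point of $\Sigma$ at which $X=\mu z$
and the phase of the forcing is $\theta-\omega L^-$.

\begin{prop}\label{return}
There are $C^r$ functions $R_1,R_2$ of
$(\theta,z,\mu)\in S^1\times[-1,1]\times[-\mu_0,\mu_0]$, for some
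$\mu_0>0$, such that with
\begin{equation}\label{FG}
\bF=M(\theta)+kz+\mu R_1,\qquad \bG=1+\mu R_2
\end{equation}
the following holds for $0<\mu\le\mu_0$. After following $\ell$ once, the
solution through $(\theta,z)\in\Sigma$ converges to the saddle if $\bF=0$,
and leaves along the other branch of its unstable manifold if $\bF<0$. If
$\bF>0$, it returns to $\Sigma$ at the point
$\cF(\theta,z)=(\theta_1,z_1)$ given by
\begin{equation}\label{map}
\theta_1=\theta+\ba-d\ln\bF,\qquad z_1=\bb\,\bG\,\bF^\gamma,
\end{equation}
where
\begin{equation}\label{ab}
\ba=\omega(L^++L^-)+d\ln\frac{\eps}{\mu P},\qquad
\bb=(\mu/\eps)^{\gamma-1}P^\gamma .
\end{equation}
\end{prop}

\begin{proof}
Allow $\mu$ to have either sign, and let $\bx(t)$ solve
\begin{gather*}
\bx'=F(\bx)+\mu(\rho+\cQ(\theta+\omega t))G(\bx),\\
\bx(-L^-)=h(\mu z,\eps,\theta-\omega L^-,\mu).
\end{gather*}
For $\mu=0$ this solution is $\ell$. So its $(X,Y)$-coordinates at the
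fixed time $L^+$ are $C^{r+2}$ functions of $(\theta,z,\mu)$ that equal
$(\eps,0)$ at $\mu=0$. We define $\bG$ and $\bF$ by writing these
coordinates as $(\eps\bG,\ \mu P\bF)$. Both functions are $C^{r+1}$, and
$\bG=1$ at $\mu=0$.

Let $\mu>0$ be small. On $(-L^-,L^+]$ the solution follows the simple arc
$\ell$ and does not meet $\Sigma$. After time $L^+$ it obeys the linear
equation, which gives the three alternatives. If $\bF>0$, it reaches
$Y=\eps$ after a further time $\tau=\beta^{-1}\ln(\eps/(\mu P\bF))$. Thus
$$
\theta_1=\theta+\omega(L^++L^-+\tau),\qquad
\mu z_1=\eps\bG e^{-\alpha\tau},
$$
which is \eqref{map}. Since $\bb\to0$ with $\mu$, this point is in
$\Sigma$.

To obtain \eqref{FG} it remains, by Taylor's formula, to show that
$\bF_0:=\bF|_{\mu=0}$ equals $M(\theta)+kz$. The derivative
$\xi(t)=\partial_\mu\bx(t)|_{\mu=0}$ exists for all real $t$ and satisfies
$$
\xi'=DF(\ell)\xi+(\rho+\cQ(\theta+\omega t))G(\ell).
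$$
Write $\xi=\xi_\perp\be+\xi_\parallel\ell'$ and take the inner product of
this equation with $\be$. Since $\ell''=DF(\ell)\ell'$, and $\be$ is
orthogonal to both $\be'$ and $\ell'$, the terms with $\xi_\parallel$ drop
out and we get
\begin{equation}\label{variation}
(W\xi_\perp)'=R(t)\,(\rho+\cQ(\theta+\omega t)).
\end{equation}
For fixed $t\ge L^+$ and $|\mu|$ small enough,
$$
\bx(t)=h\big(\eps\bG e^{-\alpha(t-L^+)},\ \mu P\bF e^{\beta(t-L^+)},\
\theta+\omega t,\ \mu\big).
$$
Differentiation at $\mu=0$ gives
$\xi(t)=P\bF_0e^{\beta(t-L^+)}\partial_Yh_0+O(1)$. As $t\to+\infty$, both
$\partial_Yh_0$ and $\be$ tend to $(0,1)$, so $W\xi_\perp\to\bF_0$ by
\eqref{Pk}. In the same way
$\xi(t)=ze^{-\alpha(t+L^-)}\partial_Xh_0+O(1)$ for $t\le-L^-$, so
$W\xi_\perp\to kz$ as $t\to-\infty$. Integrating \eqref{variation} over the
real line gives $\bF_0-kz=M(\theta)$.
\end{proof}

Being a return map of a flow, $\cF$ is an orientation preserving
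diffeomorphism from $V=\{\bF>0\}$ onto its image. The {\it homoclinic
tangle} is the set $\Lambda$ of points whose forward and backward iterates
are all defined and lie in $V$.

\smallskip

\noindent {\bf Remark.} \ Proposition 3.3 of \cite{WOk1} is recovered as
follows. Its constants are $P_L^+=1/W(L^+)$ and $P_L=W(-L^-)/W(L^+)$, so
$P=(1+O(\eps))P_L^+$ and $k=(1+O(\eps))P_L/P_L^+$. It uses the integral
\eqref{melnikov} over $[-L^-,L^+]$ only. The omitted part is a function of
$\theta$ with $C^r$-norm $O(W(L^+)+W(-L^-))=O((1+P_L)/P_L^+)$, which is the
error allowed there. Renaming $\bG^{1/\gamma}\bF$ as $\bF$ removes $\bG$
from $z_1$ and adds a term $O(\mu)$ to $\theta_1$. Finally, $\mu$ times a
$C^r$ function of $(\theta,z,\mu)$ has $C^r$-norm $O(\mu)$ in
$(\theta,z,\ln\mu)$, since $\partial_{\ln\mu}=\mu\partial_\mu$. (Our origin
of $\theta$ is shifted by $\omega L^-$. Also, $P$ is printed in the
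numerator of the logarithm in \cite{WOk1}, which changes $\ba$ by a
harmless constant.)

\section{Dynamics of the Tangle: $\cQ(t)=\sin t$}\label{s4}

\subsection{The limit of the return maps}
For $\cQ=\sin$ and $\rho A\neq0$, \eqref{melnikov} gives
$$
M(\theta)=\rho A\,(1+\bc\sin(\theta+\theta_0)),\qquad
\bc=|\hat R(\omega)|/(\rho A),
$$
with a constant $\theta_0$. In this section we assume

\smallskip
{\bf (H2)} \ {\it $\rho A>0$, $\bc>1$ and $d\,\arccos(1/\bc)>1$.}
\smallskip

\noindent The last inequality holds whenever $\bc\ge2$ and
$\omega\ge\beta$. The assumptions of \cite{WOk1} are $3<\bc<9$ and
$\omega>100\beta$. The form of $\cQ$ and (H2) enter the proofs only through
three properties of $M$:

\begin{itemize}
\item[(M1)] $M>0$ on an arc $I=(\theta_l,\theta_r)$, and $M<0$ on the
complementary open arc, of length $2u=2\pi-(\theta_r-\theta_l)$;
\item[(M2)] $(M')^2-MM''>\frac12M^2$ on $[\theta_l,\theta_r]$;
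\item[(M3)] $du>1$.
\end{itemize}

\noindent These hold because $u=\arccos(1/\bc)$ and
$$
(M')^2-MM''-\tfrac12M^2=(\rho A)^2\left(\bc^2-\tfrac12
-\tfrac12\bc^2\sin^2(\theta+\theta_0)\right)>0 .
$$
Note that (M2) forces both zeros of $M$ to be simple. For $\theta\in I$ let
$$
g(\theta)=\theta-d\ln M(\theta).
$$

\begin{lemma}\label{convex}
The function $g$ tends to $+\infty$ at both ends of $I$, satisfies
$g''>d/2$, and has a unique critical point $\theta_c$. Moreover
\begin{equation}\label{slope}
g'(\theta)^2\ge d\,(g(\theta)-g(\theta_c))\qquad(\theta\in I).
\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from (M1) and (M2). The derivative of
$(g')^2-d\,g$ is $g'(2g''-d)$, which has the sign of $g'$. So $(g')^2-d\,g$
is smallest at $\theta_c$.
\end{proof}

Put $\eta=\sqrt{\bb}$ and $z=\eta\zeta$. By \eqref{map}, the image of $\cF$,
and with it $\Lambda$, lies in the annulus $|\zeta|\le1$ when $\mu$ is
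small. On this annulus $\cF$ becomes
$$
T_{\ba,\nu}(\theta,\zeta)=\big(\theta+\ba-d\ln\bF,\ \eta\,\bG\,\bF^\gamma
\big),\qquad \nu=(\eta,\mu),
$$
with $\bF,\bG$ evaluated at $(\theta,\eta\zeta,\mu)$. We now regard
$\ba\in{\mathbb R}$ and $\nu$ as {\it independent} parameters, with $\nu$
in a full neighborhood of $0\in{\mathbb R}^2$. Where $\bF>0$, the map $T$
is jointly $C^r$ in $(\theta,\zeta,\ba,\nu)$. It is $2\pi$-periodic in
$\ba$, and
\begin{equation}\label{limit}
T_{\ba,0}(\theta,\zeta)=(f_\ba(\theta),0),\qquad
f_\ba=g+\ba\ \ ({\rm mod}\ 2\pi).
\end{equation}
The actual return maps correspond to the curve
$\nu(\ba)=(\eta(\ba),\mu(\ba))$ determined by \eqref{ab}. Both components
are decaying exponentials, so
\begin{equation}\label{decay}
\nu(\ba)\to0\ \text{ with all derivatives as }\ba\to+\infty .
\end{equation}

Let $\theta_*$ be the point of $(\theta_c,\theta_r)$ with
$g(\theta_*)=g(\theta_c)+2\pi$. The three theorems below correspond to
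three positions of the critical value $g(\theta_c)+\ba$. Define
$\ba_1,\ba_2,\ba_3$ by
$$
g(\theta_c)+\ba_1=\theta_l-u,\qquad g(\theta_c)+\ba_2=\theta_c,\qquad
g(\theta_c)+\ba_3=\theta_* .
$$
Using (M3), fix $\delta>0$ with $d(u-2\delta)>1$, and set
$$
\mu_n^{(r)}=\mu(\ba_1-\delta+2\pi n),\qquad
\mu_n^{(l)}=\mu(\ba_1+\delta+2\pi n).
$$
The intervals $[\mu_n^{(l)},\mu_n^{(r)}]$ are disjoint and tend to zero.
Since
$$
\ba_1+\delta<\ba_2<\ba_3<\ba_1-\delta+2\pi,
$$
the value $\mu(\ba+2\pi n)$ lies in the gap
$(\mu_{n+1}^{(r)},\mu_n^{(l)})$ whenever $\ba$ is near $\ba_2$ or $\ba_3$.

\subsection{Horseshoes, sinks and tangencies}

\begin{theorem}[{\bf Horseshoe of infinitely many symbols}]\label{th1}
Assume (H1) and (H2). For all large $n$ and all
$\mu\in[\mu_n^{(l)},\mu_n^{(r)}]$, the tangle $\Lambda$ is uniformly
hyperbolic, and $\cF|_\Lambda$ is topologically conjugate to the full
two-sided shift on countably many symbols.
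\end{theorem}

\begin{proof}
By periodicity and \eqref{decay} it suffices to treat $T=T_{\ba,\nu}$ with
$|\ba-\ba_1|\le\delta$ and $\nu$ small. Let
$J=[\theta_l-\delta,\theta_r+\delta]$, an interval shorter than $2\pi$, and
give $\cB=J\times[-1,1]$ the maximum norm. For small $\nu$, the domain
$\{\bF>0\}$ of $T$ lies in $\cB$.

\smallskip

\noindent {\it Step 1. Inverse branches.} \ The function
$\Phi_\nu(\theta,\zeta)=e^{-\theta/d}\,\bF$ is $C^r$ on all of $\cB$. For
$\nu=0$ it is $e^{-\theta/d}M(\theta)$. This equals $e^{-g/d}$ on $I$, has
simple zeros at the ends of $I$, and is negative on the rest of $J$. Its
maximum is $s_c=e^{-g(\theta_c)/d}$. Put
$$
s^\pm=s_c\,e^{\pm(u-2\delta)/d}.
$$
Each value $s\in[0,s^-]$, including $s=0$, is taken by $\Phi_0$ at exactly
two values of $\theta$. They are interior to $J$, and
$\partial_\theta\Phi_0\ne0$ at both. By compactness and the implicit
function theorem, for small $\nu$ and all
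$(s,\zeta)\in[0,s^-]\times[-1,1]$ the equation $\Phi_\nu(\theta,\zeta)=s$
has exactly two solutions in $J$,
$$
\psi^-_\nu(s,\zeta)<\theta_c<\psi^+_\nu(s,\zeta),
$$
and $\psi_\nu^\pm\to\psi_0^\pm$ in $C^1$ on this rectangle as $\nu\to0$.
Also $\Phi_\nu<s^+$ on $\cB$.

The first component of $T$ is $\ba-d\ln\Phi_\nu$. It is defined and equal
to $\theta'+2\pi m$, where $\theta'\in J$ and $m\in{\mathbb Z}$, if and
only if
$$
\Phi_\nu(\theta,\zeta)=s_m(\theta'):=e^{(\ba-\theta'-2\pi m)/d}.
$$
Now $g(\theta_c)+\ba$ lies between $J-2\pi$ and $J$, at distance at least
$u-2\delta$ from both. Hence $s_m\ge s^+$ for $m<0$, and $0<s_m\le s^-$ for
$m\ge0$. So there is no solution $\theta$ if $m<0$, and there are two if
$m\ge0$. For a symbol $\sigma=(\pm,m)$ with $m\ge0$, put
$$
\Theta_\sigma(\theta',\zeta)=\psi_\nu^\pm(s_m(\theta'),\zeta),
\qquad\text{and let}\qquad
Z(\theta,\zeta)=\eta\,\bG\,\max(\bF,0)^\gamma .
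$$
We have shown that, for two points of $\cB$, the relation
$T(\theta,\zeta)=(\theta',\zeta')$ holds in the annulus if and only if
\begin{equation}\label{cross}
\theta=\Theta_\sigma(\theta',\zeta),\qquad \zeta'=Z(\theta,\zeta)
\end{equation}
for some $\sigma$. This $\sigma$ is unique and is a locally constant
function of $(\theta,\zeta)$.

For $\nu=0$, the function $\Theta_\sigma$ does not depend on $\zeta$. It is
an inverse branch of $g+\ba-2\pi m$, with values in
$\{g-g(\theta_c)\ge u-2\delta\}$. By \eqref{slope} its derivative is at
most $(d(u-2\delta))^{-1/2}$ in modulus. Choose $\lambda$ strictly between
this number and $1$. Because $|s_m'|\le s^-/d$, the $C^1$ convergence of
$\Theta_\sigma$ as $\nu\to0$ is uniform in $\sigma$ and $\ba$. Because
$\gamma>1$, the function $Z$ is $C^1$ on $\cB$, with norm $O(\eta)$. So for
small $\nu$ all the maps $\Theta_\sigma:\cB\to J$ and $Z:\cB\to[-1,1]$ are
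$\lambda$-Lipschitz.

\smallskip

\noindent {\it Step 2. Coding.} \ Given any sequence of symbols
$(\sigma_i)_{i\in{\mathbb Z}}$, the map
$$
(\theta_i,\zeta_i)_{i\in{\mathbb Z}}\ \longmapsto\
\big(\Theta_{\sigma_i}(\theta_{i+1},\zeta_i),\
Z(\theta_{i-1},\zeta_{i-1})\big)_{i\in{\mathbb Z}}
$$
is a $\lambda$-contraction of $\cB^{\mathbb Z}$ in the supremum metric. By
\eqref{cross}, its fixed points are exactly the orbits in $\Lambda$ with
itinerary $(\sigma_i)$. The itinerary is therefore a continuous bijection
from $\Lambda$ to the space of all sequences, and it carries $T$ to the
shift. If two orbits have the same symbol at time $i$, their distances
$D_j$ at time $j$ satisfy $D_i\le\lambda\max(D_{i-1},D_i,D_{i+1})$.
Agreement for $|i|<N$ thus gives $D_0\le\lambda^N{\rm diam}\,\cB$, so the
inverse is continuous too.

\smallskip

\noindent {\it Step 3. Hyperbolicity.} \ If $DT$ sends $(v_1,v_2)$ to
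$(v_1',v_2')$ at a point of $\Lambda$, then differentiating \eqref{cross}
gives
$$
|v_1|\le\lambda\max(|v_1'|,|v_2|),\qquad
|v_2'|\le\lambda\max(|v_1|,|v_2|).
$$
So $|v_2|\le|v_1|$ implies $|v_2'|\le\lambda|v_1|\le\lambda^2|v_1'|$, and
$|v_1'|\le|v_2'|$ implies $|v_1|\le\lambda|v_2'|\le\lambda^2|v_2|$. These
are the cone conditions for uniform hyperbolicity.
\end{proof}

\begin{theorem}[{\bf Periodic sinks}]\label{th2}
Assume (H1) and (H2). For all large $n$, the gap
$(\mu_{n+1}^{(r)},\mu_n^{(l)})$ contains an open interval of $\mu$ for
which $\cF$ has an attracting fixed point, so that \eqref{ode} has an
attracting periodic solution.
\end{theorem}

\begin{proof}
By \eqref{limit}, $T_{\ba_2,0}$ fixes $(\theta_c,0)$ and has derivative
zero there. Hence some closed disc about this point is mapped into its
interior, with Lipschitz constant $\frac12$, by every $T_{\ba,\nu}$ with
$(\ba,\nu)$ near $(\ba_2,0)$. Apply this with $\nu=\nu(\ba+2\pi n)$.
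\end{proof}

We turn to $\ba_3$. By construction
$f_{\ba_3}(\theta_c)=f_{\ba_3}(\theta_*)=\theta_*$. By \eqref{slope} and
(M3),
$$
\chi:=g'(\theta_*)\ge\sqrt{2\pi d}>1 .
$$
The fixed point $\theta_*$ continues to a fixed point $\theta_*(\ba)$ of
$f_\ba$, with
\begin{equation}\label{drift}
\theta_*'(\ba_3)=-1/(\chi-1).
\end{equation}
The derivative of $T_{\ba_3,0}$ at $(\theta_*,0)$ is ${\rm diag}(\chi,0)$.
So this point continues to a fixed point $q=q(\ba,\nu)$ of $T_{\ba,\nu}$,
of class $C^r$ in $(\ba,\nu)$, with $q(\ba,0)=(\theta_*(\ba),0)$.

\begin{lemma}\label{manifolds}
The local stable and unstable manifolds of $q(\ba,\nu)$ are graphs
$\theta=w^s(\zeta,\ba,\nu)$ and $\zeta=w^u(\theta,\ba,\nu)$, where $w^s$
and $w^u$ are jointly $C^r$ near $(0,\ba_3,0)$ and $(\theta_*,\ba_3,0)$
respectively. For $\nu=0$ we have $w^s=\theta_*(\ba)$ and $w^u=0$.
\end{lemma}

Since $T$ need not be invertible, these manifolds are understood as the
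sets of points having a forward, respectively backward, orbit that stays
near $q$ and converges to $q$.

\begin{proof}
Work in the Banach space of sequences $v_i\in{\mathbb R}^2$ tending to
zero, indexed by $i\ge0$ in the stable case and by $i\le0$ in the unstable
case. Consider the equations
$$
q+v_{i+1}-T_{\ba,\nu}(q+v_i)=0,
$$
together with one that prescribes the $\zeta$-coordinate (stable case) or
the $\theta$-coordinate (unstable case) of $q+v_0$. This system is $C^r$ in
the sequence, the prescribed coordinate and $(\ba,\nu)$. With
$v_i=(x_i,y_i)$, its linearization at $v=0$, $(\ba,\nu)=(\ba_3,0)$ is
$$
x_{i+1}-\chi x_i=\phi_i,\qquad y_{i+1}=\tilde\phi_i,
$$
with $y_0$, respectively $x_0$, given. For right sides tending to zero
there is exactly one solution tending to zero: the $y_i$ are explicit, and
$$
x_i=-\sum_{j\ge i}\chi^{i-j-1}\phi_j,\qquad\text{respectively}\qquad
x_i=\chi^ix_0-\sum_{i\le j<0}\chi^{i-j-1}\phi_j .
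$$
The implicit function theorem now gives a unique small solution of the
nonlinear system, of class $C^r$ in the data. The other coordinate of
$q+v_0$ is $w^s$, respectively $w^u$. For $\nu=0$, the line
$\theta=\theta_*(\ba)$ is mapped to $q$, and every image point has
$\zeta=0$. This gives the last assertion.
\end{proof}

\begin{theorem}[{\bf Homoclinic tangency}]\label{th3}
Assume (H1) and (H2). For all large $n$, the gap
$(\mu_{n+1}^{(r)},\mu_n^{(l)})$ contains a value of $\mu$ at which

(i) $\cF$ has a dissipative saddle fixed point $q$ such that $W^u(q)$ and
$W^s(q)$ have a quadratic tangency;

(ii) as $\ba$ varies, the two manifolds cross at this tangency with
relative speed greater than $1$ in the $\theta$-direction.
\end{theorem}

\begin{proof}
The lift $g+\ba_3-2\pi$ of $f_{\ba_3}$ fixes $\theta_*$ and maps
$[\theta_*,\theta_r)$ onto $[\theta_*,\infty)$ with slope at least $\chi$.
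The successive preimages of $\theta_c+2\pi$ under this branch converge to
$\theta_*$. So there are $N\ge1$ and $t_0>\theta_*$, in the domain of
$w^u$, with
$$
f^N_{\ba_3}(t_0)=\theta_c,\qquad (f^N_{\ba_3})'(t_0)\ne0,\qquad
f^{N+1}_{\ba_3}(t_0)=\theta_* .
$$
For $(t,\ba,\nu)$ near $(t_0,\ba_3,0)$ define
$$
(\tilde\theta,\tilde\zeta)=T_{\ba,\nu}^{N+1}\big(t,w^u(t,\ba,\nu)\big),
\qquad
\Delta(t,\ba,\nu)=\tilde\theta-w^s(\tilde\zeta,\ba,\nu).
$$
Thus $\Delta$ is the horizontal displacement of a point of $W^u(q)$ from
the local stable manifold. By Lemma \ref{manifolds} it is $C^r$, and
$$
\Delta(t,\ba,0)=g(f_\ba^N(t))+\ba-\theta_*(\ba).
$$
Since $g'(\theta_c)=0$, at $(t_0,\ba_3,0)$ we find, using \eqref{drift},
\begin{equation}\label{tangency}
\begin{gathered}
\Delta=\partial_t\Delta=0,\qquad
\partial_t^2\Delta=g''(\theta_c)\,\big((f^N_{\ba_3})'(t_0)\big)^2>0,\\
\partial_\ba\Delta=1+\frac1{\chi-1}>1 .
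\end{gathered}
\end{equation}
In particular $(t_0,\ba_3)$ is a non-degenerate zero of the planar map
$(t,\ba)\mapsto(\Delta,\partial_t\Delta)|_{\nu=0}$.

By \eqref{decay}, the functions
$\Delta_n(t,\ba)=\Delta(t,\ba,\nu(\ba+2\pi n))$ converge in $C^2$ to
$\Delta(t,\ba,0)$. So for large $n$ the map
$(\Delta_n,\partial_t\Delta_n)$ has a zero, converging to $(t_0,\ba_3)$, at
which $\partial_t^2\Delta_n>0$ and $\partial_\ba\Delta_n>1$. For these
parameters $T$ is an actual return map, hence a diffeomorphism onto its
image. Therefore $t\mapsto(\tilde\theta,\tilde\zeta)$ is a regular arc of
$W^u(q)\setminus\{q\}$, and the relations
$\Delta_n=\partial_t\Delta_n=0$, $\partial_t^2\Delta_n>0$ say that it has a
quadratic tangency with $W^s(q)$. The relative speed is
$\partial_\ba\Delta_n$. Finally, the eigenvalues of $q$ are non-zero and
tend to $\chi$ and $0$ as $n\to\infty$, so $q$ is a dissipative saddle.
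\end{proof}

As in \cite{WOk1}, strange attractors now follow from the work of Mora and
Viana \cite{MV} and of Benedicks and Young \cite{BY}. We use the following
statement; see also \cite[Theorem 9]{WY}, and \cite[Section 3]{C} for a
discussion of the hypotheses. {\it There is an integer $N_0$ with this
property. Let a $C^\infty$ family of surface diffeomorphisms generically
unfold a quadratic homoclinic tangency of a fixed point whose eigenvalues
satisfy $0<\lambda_s<1<\lambda_u$, $\lambda_s\lambda_u<1$, and
$\lambda_s^i\lambda_u^j\ne1$ for $1\le i,j\le N_0$. Then every neighborhood
of the tangency parameter contains a set of positive Lebesgue measure for
which there is a strange attractor with an SRB measure near the orbit of
tangency.}

\begin{coro}\label{srb}
Assume (H1) and (H2). For all large $n$, the tangle contains a strange
attractor with an SRB measure for a set of
$\mu\in(\mu_{n+1}^{(r)},\mu_n^{(l)})$ of positive Lebesgue measure.
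\end{coro}

\begin{proof}
In Theorem \ref{th3} we have $\lambda_u\to\chi$ and $\lambda_s\to0$, and
$\lambda_s>0$ because $\cF$ preserves orientation. So
$\lambda_s\lambda_u^{N_0}<1$ for large $n$, which gives the conditions on
the eigenvalues. To have a $C^\infty$ family, slide $\Sigma$ along the flow
to the section $y={\rm const}$ through $\ell(-L^-)$. The new return maps
are analytic in the point and in $\mu$. They are conjugate to the old ones
by a $C^r$ family of diffeomorphisms, so the tangency remains quadratic and
unfolds generically.
\end{proof}

\section{Tangles for General Forcing Functions}\label{s5}

Now let
$$
\cQ(t)={\rm Re}\sum_{n\ge1}c_ne^{int},\qquad c_n\in{\mathbb C},\quad
c_1\ne0,
$$
any constant term having been absorbed into $\rho$. Following \cite{WOk1},
we replace (H2) by

\smallskip
{\bf (H3)} \ {\it $A\ne0$, and there are $K,\kappa>0$ such that
$K^{-1}e^{-\kappa\omega}\le|\hat R(\omega)|\le Ke^{-\kappa\omega}$ for all
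large $\omega$.}

\begin{theorem}\label{th4}
Assume (H1) and (H3). There is $\omega_0$ such that the conclusions of
Theorems \ref{th1}--\ref{th3} and Corollary \ref{srb} hold whenever
$\omega\ge\omega_0$ and $\bc:=|c_1\hat R(\omega)|/(\rho A)$ lies in
$[3,9]$.
\end{theorem}

\begin{proof}
We only have to check (M1)--(M3). By \eqref{melnikov},
$$
M(\theta)=\rho A+{\rm Re}\sum_{n\ge1}c_n\hat R(n\omega)e^{in\theta}.
$$
The $c_n$ are bounded. So by (H3), the $C^2$-distance from $M/(\rho A)$ to
a function $1+\bc\sin(\theta+\theta_0)$ is at most a constant times
$\sum_{n\ge2}n^2e^{-(n-1)\kappa\omega}$, which tends to zero as
$\omega\to\infty$. The functions $1+\bc\sin(\theta+\theta_0)$ with
$\bc\in[3,9]$ and $\theta_0\in S^1$ form a compact subset of $C^2(S^1)$.
Each satisfies (M1) and (M2) with $u\ge\arccos\frac13>1$. Since (M2) makes
the zeros simple, the conditions (M1), (M2) and $u>1$ together define an
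open subset of $C^2(S^1)$. They therefore hold for $M$ when $\omega$ is
large, and (M3) follows once $\omega\ge\beta$.
\end{proof}

\end{document}
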